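\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[K-moduli of hyperplane sections of $Q\times Q$]{K-moduli of hyperplane sections of a product of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a smooth quadric of dimension at least three. We classify the K-polystable and K-semistable limits of divisors of degree $(1,1)$ in $Q\times Q$, and we identify their K-moduli space with an explicit toric variety. This extends to every higher odd dimension the theorem of Cheltsov, Fedorchuk, Fujita and Kaloghiros on pure states of four qubits, where $Q$ is a surface.
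\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

K-polystable Fano varieties of given dimension and degree have a projective moduli space \cite{LXZ}, but few of its components are known explicitly. Cheltsov, Fedorchuk, Fujita and Kaloghiros \cite{CFFK} determined the component of the family \textnumero~4.1, which consists of the smooth divisors of degree $(1,1,1,1)$ in $(\PP^1)^4$. They listed its members and showed that it is a weighted blow up of $\PP(1,3,4,6)$.

Since $\PP^1\times\PP^1$ is a quadric, this family is the first term of an infinite series. Fix $n\ge4$ and a smooth quadric $Q\subset\PP^{n-1}$. A smooth divisor of degree $(1,1)$ in $Q\times Q$ is a Fano variety of dimension $2n-5$ and index $n-3$. Its natural degenerations are the complete intersections
\begin{equation}
\label{equation:triple}\tag{$\bigstar$}
\big\{x^TA_1x=y^TA_2y=x^TCy=0\big\}\subset\PP^{n-1}_x\times\PP^{n-1}_y,
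\end{equation}
where $A_1$, $A_2$, $C$ are $n\times n$ matrices and $A_1$, $A_2$ are symmetric. To such a triple we attach the polynomial
$$
P(t)=\det\begin{pmatrix}A_1&tC\\ C^T&A_2\end{pmatrix}=I_0+I_1t+\cdots+I_nt^n.
$$
In this paper, we solve the K-moduli problem for all the remaining terms of the series.

\begin{maintheorem*}
Let $n\ge5$ and $m=\lfloor\frac{n-1}{3}\rfloor$. The smooth divisors of degree $(1,1)$ in $Q\times Q$ are K-stable, and their limits are described as follows.
\begin{itemize}
\item The K-polystable limits are exactly the varieties
\begin{equation}
\label{equation:form}\tag{$\spadesuit$}
\sum_{i=1}^na_ix_i^2=\sum_{i=1}^na_iy_i^2=\sum_{i=1}^nc_ix_iy_i=0
\end{equation}
such that $(a_i,c_i)\ne(0,0)$ for every $i$ and
\begin{equation}
\label{equation:third}\tag{$\clubsuit$}
\#\{i\mid a_i=0\}<\frac n3\le\#\{i\mid c_i\ne0\}.
\end{equation}
\item The K-semistable limits are exactly the varieties \eqref{equation:triple} such that $(I_0,\ldots,I_m)\ne0$ and $(I_{m+1},\ldots,I_n)\ne0$.
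\item The K-polystable limits form a connected component $\mathbf M_n$ of the K-moduli space. It is isomorphic to the toric variety
$$
\mathbf T_n=\Big(\big(\CC^{m+1}_{I_0,\ldots,I_m}\setminus0\big)\times\big(\CC^{n-m}_{I_{m+1},\ldots,I_n}\setminus0\big)\Big)\big/(\CC^*)^2,
$$
where $(\mu,\nu)\in(\CC^*)^2$ acts by $I_j\mapsto\mu\nu^jI_j$.
\end{itemize}
\end{maintheorem*}

For $n=5$ and $n=6$, the variety $\mathbf T_n$ is the blow up of $\PP(1,2,\ldots,n)$ at a smooth point with weights $(1,2,\ldots,n-1)$. For larger $n$, this blow up is followed by $m-1$ small modifications, see Remark~\ref{remark:toric}. The K-moduli stack is described in Theorem~\ref{theorem:stack}.

\begin{remark}
\label{remark:four}
For $n=4$, the list in \cite{CFFK} also consists of the varieties \eqref{equation:form} that satisfy \eqref{equation:third}, with one exception: the variety with all $a_i=c_i=1$, which is reducible. Thus, for every $n\ge4$, the K-polystable limits are the irreducible varieties \eqref{equation:form} that satisfy \eqref{equation:third}. The moduli space for $n=4$ differs from $\mathbf T_4$ because of this exception, and because $(\PP^1)^4$ is a product of two quadrics in three ways. Our proof needs $n\ge5$, so it neither uses nor reproves the theorem of \cite{CFFK}. We do not treat two quadrics of different dimensions.
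\end{remark}

The K-stability of the smooth members for $n=4$ is due to Belousov and Loginov \cite{BL}. For recent work on other families of Fano 3-folds, see \cite{CKSZ,KLPZ}. In arbitrary dimension, general Fano complete intersections in a projective space are K-polystable \cite{CDD}, and the closest precedent for Main Theorem is the description of the K-moduli of intersections of two quadrics by Spotti and Sun \cite{SS}. That paper, like the papers \cite{LX,Liu} on cubics, controls the singularities of a limit through its degree. In our series, the ratio of the anticanonical degree to that of $\PP^{2n-5}$ tends to zero, so this control is lost.

We follow instead the plan of \cite{CFFK}: prove that every member of an explicit compact family is K-polystable, and then use deformation theory. The new ingredient is an upper bound for the $S$-invariant of an arbitrary divisor over $X$. It comes from a Wronskian at the generic point of $X$, taken with logarithmic vector fields. Wronskians are a classical way to bound orders of vanishing, see for example \cite{BM}. Here they reduce K-polystability to linear inequalities between the valuations of a few tensors on $X$.

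Section~\ref{section:geometry} treats the singularities and the GIT of the varieties \eqref{equation:triple}. The bound for the $S$-invariant is proved in Section~\ref{section:Wronskian}, and K-polystability is deduced from it in Section~\ref{section:K-stability}. Sections~\ref{section:K-moduli} and~\ref{section:stack} describe the moduli space and the moduli stack. We work over $\CC$.

\section{Divisors of degree $(1,1)$ in a product of two quadrics}
\label{section:geometry}

From now on, we fix $n\ge5$ and set
$$
d=n-3,\qquad m=\Big\lfloor\frac{n-1}3\Big\rfloor,\qquad \kappa=\frac{(n-1)^2}{3n-5}.
$$
Then $\frac{n-1}{3}<\kappa<\frac n3$, so that $m<\kappa<m+1$.

Let $\HH$ be the product of the three projective spaces that parametrise $A_1$, $A_2$ and $C$. The group $\Gamma=\mathrm{PGL}_n(\CC)^2\rtimes\mathbb Z/2\mathbb Z$ acts on $\HH$. The coefficient $I_j$ has degree $(n-j,n-j,2j)$, and it is invariant under $\mathrm{SL}_n(\CC)^2$ and under the swap of the two factors. Hence
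$$
\UU=\big\{(I_0,\ldots,I_m)\ne0,\ (I_{m+1},\ldots,I_n)\ne0\big\}\subset\HH
$$
is a $\Gamma$-invariant open subset. By a \emph{complete intersection} we mean a subscheme $X$ of codimension $3$ given by \eqref{equation:triple}. If $H_1$ and $H_2$ are its two hyperplane classes, then $-K_X\sim d(H_1+H_2)$.

\begin{lemma}
\label{lemma:cohomology}
Let $X$ be a complete intersection, and let $i,j\ge0$. Then $\mathcal O_X(i,j)$ has no higher cohomology, and its sections are the forms of degree $(i,j)$ modulo the three equations.
\end{lemma}

\begin{proof}
The terms of its Koszul resolution are sums of line bundles $\mathcal O(i',j')$ with $i',j'\ge-3$. These have no higher cohomology on $\PP^{n-1}\times\PP^{n-1}$.
\end{proof}

\begin{lemma}
\label{lemma:aut}
Every isomorphism of complete intersections is induced by a unique element of $\Gamma$, and this element maps one point of $\HH$ to the other.
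\end{lemma}

\begin{proof}
A complete intersection $X$ is an ample divisor in a product of two quadrics of dimension at least $3$. The Lefschetz theorem for local complete intersections \cite{GM} and Lemma~\ref{lemma:cohomology} give $\mathrm{Pic}(X)=H^2(X,\mathbb Z)=\mathbb ZH_1\oplus\mathbb ZH_2$. The classes $H_1$ and $H_2$ are nef and not ample, so they span the nef cone. Thus, an isomorphism preserves the set $\{H_1,H_2\}$. By Lemma~\ref{lemma:cohomology}, these two classes determine the embedding and the equations.
\end{proof}

\subsection{Normal forms}
A \emph{normal form} is a system \eqref{equation:form} that satisfies the conditions of Main Theorem, or the variety $X$ that it defines. For $n=4$, such diagonal forms go back to \cite{VDDV}. Let $k$ be the number of zeros among the $a_i$, and let $r$ be the number of non-zero $c_i$. Then \eqref{equation:third} says that $k\le m<r$. In particular, $n-k\ge4$ and $r\ge2$. After permuting and scaling the coordinates, we may assume that
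$$
a_1=\cdots=a_k=0,\qquad a_{k+1}=\cdots=a_n=1,\qquad c_{r+1}=\cdots=c_n=0.
$$
We write $q(x,x')=\sum a_ix_ix_i'$, $q(x)=q(x,x)$ and $B(x,y)=\sum c_ix_iy_i$. When a normal form is fixed, $Q$ denotes the possibly singular quadric $\{q=0\}$.

\begin{lemma}
\label{lemma:canonical}
A normal form $X$ is a Fano variety with canonical Gorenstein singularities.
\end{lemma}

\begin{proof}
As an ample Cartier divisor in $Q\times Q$, the scheme $X$ is connected and Gorenstein. So it is enough to show that its singularities are rational. Recall from \cite{Elkik} that a flat family over a smooth base has a rational singularity at every point where the fibre has one.

Suppose that $k\ge1$. Where $x_i\ne0$ for some $i\le k$, we solve $B=0$ for $y_i$. There the cone over $X$ is locally a product of a smooth variety and two quadric cones of rank $n-k$. The same holds where $y_i\ne0$. At the remaining points, $Q\times Q$ is smooth and $X$ is given by $x_1y_1=f$, where $f$ is a non-zero function of the other local coordinates. This is a deformation of a Du Val singularity of type $\mathbb A$.

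Suppose that $k=0$. Where $B(x,\cdot)\ne0$, the first projection $X\to Q$ is flat, and its fibres are quadrics of rank at least $n-2\ge3$. The same holds for the second projection where $B(\cdot,y)\ne0$. At the remaining points, $x_1,y_1,\ldots,x_r,y_r$ vanish and are part of a local coordinate system on $Q\times Q$. There $X$ is locally a quadric of rank $2r\ge4$.
\end{proof}

\subsection{GIT moduli space}
The variety $\mathbf T_n$ is a GIT quotient of $\PP^n$ by $\CC^*$, so it is normal and projective. The coefficients of $P(t)$ define a $\Gamma$-invariant morphism $\phi\colon\UU\to\mathbf T_n$.

\begin{proposition}
\label{proposition:GIT}
The set $\UU$ is the semistable locus for $\mathcal O_{\HH}(n-\kappa,n-\kappa,2\kappa)$, and $\phi$ is its GIT quotient by $\Gamma$. The closed orbits in $\UU$ are the orbits of the normal forms.
\end{proposition}

\begin{proof}
For \eqref{equation:form}, the polynomial $P(t)=\prod(a_i^2-tc_i^2)$ has degree $r$ and vanishes to order $k$ at $0$. So the normal forms lie in $\UU$, and every fibre of $\phi$ contains exactly one orbit of normal forms. Moreover, a general triple is equivalent to a normal form. Indeed, we may assume that $A_1=A_2=\mathrm{Id}$ and that $C^TC$ has distinct non-zero eigenvalues $c_i^2$. Then $C^TC$ has an orthonormal eigenbasis $f_i$, and the vectors $Cf_i/c_i$ are orthonormal too.

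The affine charts $\{I_iI_j\ne0\}$ with $i\le m<j$ cover $\mathbf T_n$, and their preimages in $\HH$ are affine. Therefore, the good quotient $\UU\sslash\Gamma$ exists, and $\UU\sslash\Gamma\to\mathbf T_n$ is affine, birational and surjective. By surjectivity, a regular function on the preimage of a chart has no poles on that chart. Since $\mathbf T_n$ is normal, we get $\UU\sslash\Gamma\simeq\mathbf T_n$.

The invariants $I_i^{j-\kappa}I_j^{\kappa-i}$, raised to a suitable power, show that $\UU\subset\HH^{\mathrm{ss}}$. Now take a normal form. As $s$ goes from $0$ to $\infty$, the sum
$$
\sum_i\frac{|sc_i|^2}{|a_i|^2+|sc_i|^2}
$$
goes from $k$ to $r$, and $k<\kappa<r$. So, after scaling $C$ and the pairs $(x_i,y_i)$, we may assume that $|a_i|^2+|c_i|^2=1$ for all $i$ and $\sum|c_i|^2=\kappa$. Each of the two components of the moment map is then the traceless part of
$$
2(n-\kappa)\frac{A_1A_1^*}{\|A_1\|^2}+2\kappa\frac{CC^*}{\|C\|^2}=2\,\mathrm{Id}.
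$$
Hence the orbit is closed in $\HH^{\mathrm{ss}}$ by the Kempf--Ness theorem \cite{KN}. Finally, the morphism $\mathbf T_n\to\HH^{\mathrm{ss}}\sslash\Gamma$ is dominant and proper. Thus, every closed orbit in $\HH^{\mathrm{ss}}$ contains a normal form, and therefore $\UU=\HH^{\mathrm{ss}}$.
\end{proof}

\begin{remark}
\label{remark:toric}
Let us vary $m$ in the definition of $\mathbf T_n$. For $m=0$, we get $\PP(1,2,\ldots,n)$. Passing from $j-1$ to $j$ replaces the locus $\{I_{j+1}=\cdots=I_n=0\}\simeq\PP(1,\ldots,j)$ by the locus $\{I_0=\cdots=I_{j-1}=0\}\simeq\PP(1,\ldots,n-j)$. For $j=1$, this is the blow up of the point $(1:0:\cdots:0)$ with weights $(1,\ldots,n-1)$. For $2\le j\le m$, it is a small modification.
\end{remark}

\section{An upper bound for the $S$-invariant}
\label{section:Wronskian}

Let $X$ be a normal form, and let $\mathbf F$ be any prime divisor over $X$. We will bound $\beta(\mathbf F)=A_X(\mathbf F)-S_X(\mathbf F)$ from below.

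\subsection{Tensors on $X$}
Set $\KK=\CC(X)$. We work in the chart $x_n=y_n=1$, so that $x$ and $y$ are vectors in $\KK^n$. Let $T$ be the space of $\CC$-derivations of $\KK$. It has dimension $2d+1$ over $\KK$, and it carries a linear form and two quadratic forms:
$$
\theta(\xi)=B(\xi x,y)=-B(x,\xi y),\qquad g_1(\xi)=q(\xi x),\qquad g_2(\xi)=q(\xi y).
$$
We write $g_i(\xi,\zeta)$ for the associated bilinear forms. We have $\theta\ne0$, because $X$ is reduced and dominates both factors of $Q\times Q$. Then $\ker\theta=T_1\oplus T_2$, where
$$
T_1=\{\xi\mid\xi y=0\},\qquad T_2=\{\xi\mid\xi x=0\}.
$$
Each $T_i$ is a hyperplane in the tangent space of the $i$-th factor, and $\dim T_i=d\ge2$. The form $g_i$ does not vanish on $T_i$. For $k=0$, this holds since $g_i$ is non-degenerate on that tangent space. For $k\ge1$, it holds since $T_i$ is complementary to a vector in the kernel of $g_i$, namely $\partial/\partial x_1$ or $\partial/\partial y_1$.

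The residue form of the first factor is
$$
\omega_1=\dd x_1\wedge\cdots\wedge\dd x_k\wedge\omega_1^\circ,\qquad\text{where}\quad\omega_1^\circ=\frac{\dd x_{k+1}\wedge\cdots\wedge\dd x_{n-2}}{x_{n-1}}.
$$
Here $\omega_1^\circ$ and $g_1$ are pulled back from the smooth quadric $Q^\circ=\{x_{k+1}^2+\cdots+x_n^2=0\}$ in $\PP^{n-k-1}$. The square of the value of $\omega_1^\circ$ on $n-k-2$ vectors is, up to sign, their Gram determinant for $g_1$. We define $\omega_2$ and $\omega_2^\circ$ in the same way using $y$. Let $\omega_i'=\omega_i/\theta$ be the induced volume form on $T_i$. Then $\omega=\omega_1\wedge\omega_2'$ is the residue form of $X$, and its divisor is $-d\{x_ny_n=0\}$.

\subsection{Logarithmic vector fields}
Let $v=\operatorname{ord}_{\mathbf F}$, let $\mathfrak o\subset\KK$ be its valuation ring, and let $\varpi$ be a uniformiser. Set
$$
\Lambda=\big\{\xi\in T\ \big|\ v(\xi f)\ge v(f)\text{ for all }f\in\KK\big\}.
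$$
If $t_1=\varpi,t_2,\ldots,t_{2d+1}$ are coordinates at a general point of $\mathbf F$, then $\Lambda$ is the free $\mathfrak o$-module with basis $t_1\partial_{t_1},\partial_{t_2},\ldots,\partial_{t_{2d+1}}$. It is closed under the Lie bracket. The \emph{valuation} of a tensor on a free $\mathfrak o$-module is the least valuation of its coefficients in a basis. The module is $\Lambda$ unless we name another one. For instance, $v(\dd f)\ge v(f)$.

Set $\Lambda_0=\Lambda\cap\ker\theta$ and $\Lambda_2=\Lambda\cap T_2$, and let $\Lambda_1$ be the projection of $\Lambda_0$ to $T_1$. On functions of $x$, every element of $\Lambda_1$ acts as an element of $\Lambda$. We define
$$
\lambda=v(\theta),\qquad\tau_i=v\big(\omega_i'|_{\Lambda_i}\big),\qquad\alpha_i=v\big(g_i|_{\Lambda_i}\big),\qquad\delta_i=\alpha_i-v(g_i)\ge0,
$$
and we set $\tau=\tau_1+\tau_2$ and $\alpha=\frac12(\alpha_1+\alpha_2)$.

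Choose a basis $\xi_1,\ldots,\xi_d$ of $\Lambda_2$. Extend it by $\zeta_1,\ldots,\zeta_d$ to a basis of $\Lambda_0$, and then by $\eta$ to a basis of $\Lambda$. Evaluating our forms on this basis, we get
\begin{equation}
\label{equation:omega}
v(\omega)=\tau+\lambda,\qquad v(\omega_1)=\tau_1+\lambda,\qquad v(\omega_2)\le\tau_2+\lambda.
\end{equation}

Let $R_N\subset\KK$ be the space of dehomogenised forms of degree $(N,N)$, and let $M=\dim R_N$. The number $S_X(\mathbf F)$ is the limit of the largest orders of vanishing along $\mathbf F$ of anticanonical divisors of basis type \cite{FO,BJ}. So we have
\begin{equation}
\label{equation:beta}
\beta(\mathbf F)=v(\omega)-\lim_{N\to\infty}\frac{d}{NM}\max\sum_{j=1}^Mv(f_j),
\end{equation}
where the maximum is over the bases $f_1,\ldots,f_M$ of $R_N$. Indeed, dehomogenising subtracts $d\operatorname{ord}_{\mathbf F}\{x_ny_n=0\}$ from both $A_X(\mathbf F)$ and $S_X(\mathbf F)$.

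\subsection{The Wronskian}
Set
$$
\rho=\frac d2\Big(\frac1{d+1}+\frac1{d+2}\Big),\qquad\sigma=\frac d2\Big(\frac1{d+1}+\frac2{d+2}\Big).
$$

\begin{proposition}
\label{proposition:Wronskian}
There is $\varepsilon>0$, depending only on $n$, such that
$$
\beta(\mathbf F)\ge(1-\rho)\tau+(1-\sigma)\lambda-\rho\alpha+\frac\sigma4\delta_1+\varepsilon\delta_2.
$$
\end{proposition}

The proof takes the rest of this section. We take $\eta$, $\zeta_1$, $\xi_1$ general, so that
$$
\gamma_0=g_1(\eta),\qquad\gamma_1=g_1(\zeta_1),\qquad\gamma_2=g_2(\xi_1),\qquad\gamma_3=\theta(\eta)
$$
have valuations $\alpha_1-\delta_1$, $\alpha_1$, $\alpha_2$, $\lambda$, respectively. Let $u,z_1,\ldots,z_d,w_1,\ldots,w_d$ be the basis of $T^\vee$ dual to $\eta,\zeta_1,\ldots,\zeta_d,\xi_1,\ldots,\xi_d$.

The pair $p=(x,y)$ is a smooth $\KK$-point of $X_\KK$ with tangent space $T$. We introduce coordinates adapted to $p$. Take $x^*,y^*\in\KK^n$ with $2q(x,x^*)=2q(y,y^*)=-1$, and consider the two bases
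$$
(x,\eta x,\zeta_1x,\ldots,\zeta_dx,x^*),\qquad(y,\eta y,\xi_1y,\ldots,\xi_dy,y^*)
$$
of $\KK^n$. Their determinants $D_1$ and $D_2$ satisfy $v(D_i)=\tau_i+\lambda$. Denote the dual coordinates by
$$
(X_0,X_1,Z_1,\ldots,Z_d,X_2),\qquad(Y_0,Y_1,W_1,\ldots,W_d,Y_2),
$$
and give each list the weights $(0,1,1,\ldots,1,2)$. The parts of lowest weight of the three equations of $X$ are
$$
q\Big(X_1\eta x+\sum Z_i\zeta_ix\Big)-X_0X_2,\quad q\Big(Y_1\eta y+\sum W_i\xi_iy\Big)-Y_0Y_2,\quad\gamma_3(X_1Y_0-X_0Y_1).
$$
Order the monomials of each degree so that lower weight leads, and break ties lexicographically with $Z_1>W_1>X_1>\cdots$. The leading terms of the equations are then $\gamma_1Z_1^2$, $\gamma_2W_1^2$ and $\gamma_3X_1Y_0$, which are pairwise coprime. Hence the set $\mathcal B$ of monomials of degree $(N,N)$ divisible by none of them is a basis of $R_N\otimes_\CC\KK$.

For $\mu\in\mathcal B$, let $\overline\mu\in\KK[u,z,w]$ be the lowest order term of the Taylor expansion of $\mu$ on $X_\KK$ at $p$. It is a form whose degree is the weight of $\mu$. It is obtained by the substitution
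$$
X_0,Y_0\mapsto1,\quad X_1,Y_1\mapsto u,\quad Z_i\mapsto z_i,\quad W_i\mapsto w_i+\ell_i(z),\quad X_2\mapsto g_1,\quad Y_2\mapsto g_2,
$$
where the $\ell_i$ are some linear forms.

Let $f_1,\ldots,f_M$ be a basis of $R_N$, and define $D\in\KK^*$ by
$$
f_1\wedge\cdots\wedge f_M=D\bigwedge_{\mu\in\mathcal B}\mu.
$$
Let $v(\bigwedge\overline\mu)$ be the least valuation of a maximal minor of the matrix of coefficients of the forms $\overline\mu$.

\begin{lemma}
\label{lemma:Wronskian}
One has $\sum v(f_j)\le v(D)+v(\bigwedge\overline\mu)$.
\end{lemma}

\begin{proof}
To a monomial $u^iz^Jw^L$ of degree $h$, attach the differential operator $\partial=\eta^i\zeta^J\xi^L$, and extend $\partial\colon R_N\to\KK$ to a $\KK$-linear functional on $R_N\otimes\KK$. This functional differentiates $h$ times on $X_\KK$ and then evaluates at $p$. So it kills the elements of $\mathcal B$ of weight larger than $h$. On an element $\mu$ of weight $h$, it gives the coefficient of $u^iz^Jw^L$ in $\overline\mu$ times a positive integer.

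Take a non-zero maximal minor, and let $\partial_1,\ldots,\partial_M$ be the operators attached to its monomials. The matrix $(\partial_i\mu)$ is block triangular with respect to degree, and its determinant is a non-zero constant times the minor. Moreover, $\det(\partial_if_j)=D\det(\partial_i\mu)$. It remains to note that $v(\partial_if_j)\ge v(f_j)$.
\end{proof}

For a coordinate $V$, let $\operatorname{ex}(V)$ be the sum of its exponents in all $\mu\in\mathcal B$. Asymptotically, half of the monomials in $\mathcal B$ omit $X_1$, and the other half omit $Y_0$. The exponents of $Z_1$ and $W_1$ are at most $1$. In each half, the degree $N$ is thus shared by $d+1$ variables on one side and by $d+2$ variables on the other. This gives
\begin{equation}
\label{equation:exponents}
\operatorname{ex}(X_2)\sim\operatorname{ex}(Y_2)\sim\rho\frac{NM}{d},\qquad\operatorname{ex}(X_1)\sim\frac{NM}{2(d+2)}=(\sigma-\rho)\frac{NM}d.
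\end{equation}

\begin{lemma}
\label{lemma:D}
One has $\frac{d}{NM}v(D)=\rho\tau+\sigma\lambda-\rho\alpha+o(1)$.
\end{lemma}

\begin{proof}
Let $\mathcal K_\bullet$ be the part of degree $(N,N)$ of the Koszul complex of the three equations over $\KK$. A basis of $R_N\otimes\KK$, lifted to forms, gives an exact complex
$$
0\to\mathcal K_3\to\mathcal K_2\to\mathcal K_1\oplus\KK^M\to\mathcal K_0\to0.
$$
We compute its determinant \cite[Appendix~A]{GKZ} twice. If we use the $f_j$ and the monomials in the original coordinates, it is a complex number. If we use $\mathcal B$ and the monomials in the new coordinates, the complex is filtered by the monomial order. The associated graded complex is the corresponding exact complex for the three leading terms, so the determinant is a Laurent monomial in $\gamma_1$, $\gamma_2$, $\gamma_3$. The change of coordinates contributes powers of $D_1$ and $D_2$. Hence
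$$
D=\mathrm{const}\cdot D_1^{\nu_1}D_2^{\nu_2}\gamma_1^{-\nu_3}\gamma_2^{-\nu_4}\gamma_3^{-\nu_5},
$$
where the exponents depend only on $n$ and $N$. This formula remains valid when we rescale any one of the new coordinates, with $\gamma_1$, $\gamma_2$, $\gamma_3$ the new leading coefficients. Rescaling $X_2$, $Y_2$, $Z_1$, $W_1$, $X_1$ in turn, we get $\nu_1=\operatorname{ex}(X_2)$, $\nu_2=\operatorname{ex}(Y_2)$ and
$$
\nu_1-2\nu_3=\operatorname{ex}(Z_1)\le M,\qquad\nu_2-2\nu_4=\operatorname{ex}(W_1)\le M,\qquad\nu_1-\nu_5=\operatorname{ex}(X_1).
$$
By \eqref{equation:exponents}, the limit of $\frac{d}{NM}v(D)$ is $\rho(\tau+2\lambda)-\rho\alpha-(2\rho-\sigma)\lambda$.
\end{proof}

\begin{lemma}
\label{lemma:minor}
One has $\frac{d}{NM}v(\bigwedge\overline\mu)\le2\rho\alpha-\frac\sigma4\delta_1-\varepsilon\delta_2+o(1)$ for some $\varepsilon=\varepsilon(n)>0$.
\end{lemma}

\begin{proof}
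If $\mu$ has weight $h>3N$, then it is divisible by $Y_2^{h-3N}$. For each such $\mu$, replace the factor $g_2^{h-3N}$ of $\overline\mu$ by $(\gamma_2w_1^2)^{h-3N}$. By the Gauss lemma, applied in each degree $h$, this raises the valuation of the wedge product by $\delta_2\sum_\mu\max\{h-3N,0\}$. The proportion of monomials with $h\ge\frac72N$ has a positive limit. So the increase is at least $\varepsilon\delta_2NM/d$ for $N\gg0$.

Next, replace each form by its part of highest degree in $w$, and then by its part of highest degree in $w_1$. The new wedge product is a graded component of the old one, so its valuation is not smaller. Now $W_i$ is sent to $w_i$, and $Y_2$ is sent to $\gamma_2w_1^2$. The powers of $\gamma_2$ contribute $\operatorname{ex}(Y_2)\alpha_2$ to the valuation. After removing them, we are left with the forms $w^L\cdot u^iz^Jg_1^j$.

The multi-index $L$ determines the exponents of $W_1,\ldots,W_d,Y_2$ in $\mu$. Hence it determines the sum $b$ of the exponents of $Y_0$ and $Y_1$. Fix $L$, and write $a=N-|J|$. The forms with this $L$ are $w^L$ times
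\begin{equation}
\label{equation:old}
u^iz^Jg_1^j,\qquad J_1\le1,\quad j\le a,\quad i+j\le a+b.
\end{equation}
Different $L$ involve different monomials, so it is enough to find one suitable minor for each family \eqref{equation:old}.

Let $V_{s,t}$ be the span of the products of $s$ elements of $\{1,u,z_1,\ldots,z_d,g_1\}$ and $t$ elements of $\{1,u\}$. Since $\gamma_1\ne0$, the family \eqref{equation:old} spans $V_{N,b}$. The form $g=g_1|_{u=0}$ lies in both $V_{2,0}$ and $V_{1,1}$. Hence $g^j\in V_{j,j}$, and $g^j\in V_{2j-b,b}$ if $j>b$. For the lexicographic order with $u>z_1>\cdots>z_d$, the leading terms of $g_1$ and $g$ are $\gamma_0u^2$ and $\gamma_1z_1^2$. In particular, every $u^i$ with $i\le2s+t$ is a leading monomial of an element of $V_{s,t}$. Multiplying these elements by $z^Jg^j$, we see that the leading monomials of $V_{N,b}$ include
\begin{equation}
\label{equation:new}
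u^iz^Jz_1^{2j},\qquad J_1\le1,\quad j\le a,\quad i+3j\le2a+b,\quad i+4j\le2a+2b.
\end{equation}
For each $J$, both \eqref{equation:old} and \eqref{equation:new} allow exactly $\frac12(a+1)(a+2b+2)$ pairs $(i,j)$. So the minor of the family \eqref{equation:old} at the monomials \eqref{equation:new} is not zero.

This argument applies to every quadratic form $g_1$ in $u,z$ with $\gamma_0\gamma_1\ne0$. Since the minor is a polynomial in the coefficients of $g_1$, it must be a constant times a monomial in $\gamma_0$ and $\gamma_1$. Its total degree is the sum of $j$ over \eqref{equation:old}. Rescaling $z$, we see that its degree in $\gamma_1$ is the sum of $j$ over \eqref{equation:new}. For fixed $J$ and $L$, these two sums are
$$
\frac{a^2b}2+\frac{a^3}6\qquad\text{and}\qquad\frac{a^2b}2+\frac{(a-b)_+^3}{12},
$$
up to $O(N^2)$, where $s_+=\max\{s,0\}$.

The number of $J$ with given $a$ is asymptotically proportional to $(N-a)^{d-2}$. The number of $L$ with given $b$ is asymptotically proportional to $(N-b)^{d-1}$. Let $\langle\,\cdot\,\rangle$ be the mean over $[0,1]^2$ with weight $(1-a)^{d-2}(1-b)^{d-1}$. Then
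$$
\langle a^3\rangle=\frac6{d(d+1)(d+2)},\quad\big\langle(a-b)_+^3\big\rangle=\frac{d\,\langle a^3\rangle}{2d+2},\quad\Big\langle\frac{a^2}2+ab\Big\rangle=\frac2{d(d+1)}.
$$
Thus, the product of our minors has total degree $\operatorname{ex}(X_2)$, and its degree in $\gamma_0$ is asymptotic to
$$
NM\,\frac{\big\langle\frac16a^3-\frac1{12}(a-b)_+^3\big\rangle}{\big\langle\frac12a^2+ab\big\rangle}=NM\,\frac{3d+4}{8(d+1)(d+2)}=\frac\sigma4\cdot\frac{NM}d.
$$
Since $v(\gamma_1)=\alpha_1$ and $v(\gamma_0)=\alpha_1-\delta_1$, the assertion follows from \eqref{equation:exponents}.
\end{proof}

Proposition~\ref{proposition:Wronskian} follows from \eqref{equation:omega}, \eqref{equation:beta} and Lemmas~\ref{lemma:Wronskian}, \ref{lemma:D} and~\ref{lemma:minor}.

\section{K-polystable degenerations}
\label{section:K-stability}

\begin{theorem}
\label{theorem:polystable}
Every normal form $X$ is K-polystable.
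\end{theorem}

We use Zhuang's equivariant version \cite[Corollary~4.14]{Zhuang} of the valuative criterion \cite{Fujita,Li}. It says that if $G\subset\mathrm{Aut}(X)$ is reductive and $\beta(\mathbf F)>0$ for every $G$-invariant prime divisor $\mathbf F$ over $X$, then $X$ is K-polystable. The proof has two cases, according to the position of the points
$$
p_i=(a_i^2:c_i^2)\in\PP^1.
$$

\subsection{The points $p_i$ coincide}
In this case, we may assume that $Q$ is smooth and $B=q$. Let $\widetilde X$ be the variety of triples $(x,y,\ell)$, where $\ell\subset Q$ is a line and $x,y\in\ell$. It is a $\PP^1\times\PP^1$-bundle over the orthogonal Grassmannian of lines. The group $G=\mathrm O_n(\CC)$ has two orbits on $\widetilde X$, the divisor $E=\{x=y\}$ and its complement. So $E$ is the only $G$-invariant prime divisor over $X$.

Transversally to the diagonal, $X$ is a quadric cone of rank $n-2$ in $\CC^{n-2}$, and $\widetilde X\to X$ is the blow up of the diagonal. Hence $A_X(E)=d-1$. By the Clebsch--Gordan formula and the Borel--Weil theorem, $R_N$ is the sum of the irreducible representations with highest weights $(N+j,N-j,0,\ldots,0)$ for $0\le j\le N$, and the $j$-th summand vanishes to order $N-j$ along $E$. By the Weyl dimension formula, its dimension is asymptotically proportional to $s(1-s^2)^{d-1}$, where $s=j/N$. The mean of $s$ for this density is $\int_0^1(1-s^2)^d\,\dd s$. Therefore
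$$
\beta(E)=d\int_0^1(1-s^2)^d\,\dd s-1=d\cdot\frac{2\cdot4\cdots(2d)}{3\cdot5\cdots(2d+1)}-1.
$$
This number increases with $d$, and it equals $\frac1{15}$ for $d=2$. So $X$ is K-polystable.

\subsection{The points $p_i$ do not all coincide}
Let $G$ be the reductive group generated by
\begin{itemize}
\item the swap $x\leftrightarrow y$ and the sign changes $(x_i,y_i)\mapsto(-x_i,-y_i)$;
\item the scalings $(x_i,y_i)\mapsto(sx_i,s^{-1}y_i)$ for $i\le k$;
\item the two copies of $\mathrm O_{n-r}(\CC)$ that act on $x_{r+1},\ldots,x_n$ and on $y_{r+1},\ldots,y_n$.
\end{itemize}
Let $\mathbf F$ be a $G$-invariant prime divisor over $X$. We keep the notation of Section~\ref{section:Wronskian}. The Lie algebra of $G$ preserves the filtration by the order along $\mathbf F$ of each $H^0(X,\mathcal O_X(N,N))$, so its vector fields lie in $\Lambda$.

Let $e\ge0$ be the least integer such that $g_1$ has valuation at least $\alpha_1$ on
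$$
\Lambda'=\Lambda_0+\varpi^e\Lambda.
$$
Then $e\le\delta_1$. Set $\lambda'=\lambda+e$, and consider the affine function
$$
\Phi(j)=\tau-(n-2-j)\alpha-(j-2)\lambda'.
$$
We have $(1-\rho)(n-2-\kappa)=\rho$ and $(1-\rho)(2-\kappa)=1-\sigma$. Since $d\ge2$, we also have $\sigma\ge\frac56$, so that $\frac\sigma4\delta_1-(1-\sigma)e\ge\frac1{24}\delta_1$. Thus, Proposition~\ref{proposition:Wronskian} gives
\begin{equation}
\label{equation:main}
\beta(\mathbf F)\ge(1-\rho)\Phi(\kappa)+\frac{\delta_1}{24}+\varepsilon\delta_2.
\end{equation}
We will show that $\Phi$ is non-negative at one integer on each side of $\kappa$.

\begin{lemma}
\label{lemma:bracket}
The pairing $B(\zeta x,\xi y)$ has valuation at least $\lambda'$ on $\Lambda_1\times\Lambda_2$. Moreover, $v(x_iy_i)\ge\lambda'$ for every $i\le k$.
\end{lemma}

\begin{proof}
Fix $\xi\in\Lambda_2$. For $\zeta\in\Lambda_0$, write $[\xi,\zeta]\in\varphi(\zeta)\eta+\Lambda_0$ with $\varphi(\zeta)\in\mathfrak o$. Applying $\xi$ to $B(\zeta x,y)=0$ and using $\xi x=0$, we get
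$$
\varphi(\zeta)\theta(\eta)=-B(\zeta x,\xi y).
$$
So $\varphi$ is a linear form on $\Lambda_0$. We may assume that $\varphi\ne0$. Let $s\ge0$ be its valuation. We have to show that $e\le s$. For all $\zeta,\zeta'\in T$, we have
$$
\xi\big(g_1(\zeta,\zeta')\big)=g_1\big([\xi,\zeta],\zeta'\big)+g_1\big(\zeta,[\xi,\zeta']\big).
$$
Take $\zeta\in\Lambda_0$ general. With $\zeta'=\zeta$, this identity gives $v(\varphi(\zeta)g_1(\eta,\zeta))\ge\alpha_1$. Hence $g_1$ has valuation at least $\alpha_1-s$ on $\Lambda\times\Lambda_0$. With $\zeta'=\eta$, it then gives $v(\varphi(\zeta)g_1(\eta))\ge\alpha_1-s$. So $v(g_1(\eta))\ge\alpha_1-2s$, and $e\le s$ as required.

For $i\le k$, the field $x_i\partial_{x_i}-y_i\partial_{y_i}$ lies in $\Lambda$ and in the kernel of $g_1$. Thus, $g_1$ has valuation $\alpha_1$ on the module generated by this field and $\Lambda_0$, which is therefore contained in $\Lambda'$. The value of $\theta$ on this field is $c_ix_iy_i$, so $v(x_iy_i)\ge\lambda'$.
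\end{proof}

\begin{lemma}
\label{lemma:left}
One has $\Phi(\max\{k,1\})\ge0$.
\end{lemma}

\begin{proof}
Suppose that $k\ge1$. Then $\omega_2'=\pm(c_1x_1)^{-1}\dd y_2\wedge\cdots\wedge\dd y_k\wedge\omega_2^\circ$. Evaluating $\omega_1$ on $\Lambda'$ and $\omega_2'$ on $\Lambda_2$, we obtain
$$
\tau_1+\lambda'\ge\sum_{i=1}^kv(x_i)+\frac{n-k-2}2\alpha_1,\qquad\tau_2+v(x_1)\ge\sum_{i=2}^kv(y_i)+\frac{n-k-2}2\alpha_2.
$$
Adding these inequalities and using Lemma~\ref{lemma:bracket}, we get $\Phi(k)\ge0$.

Suppose that $k=0$. Set $\Delta=\sum c_i^2x_i^2$. This element of $\KK$ is not zero, because the $c_i^2$ are not all equal. A cotangent vector to $Q$ is represented by a covector $\varphi\in\KK^n$ that vanishes at the given point, and the dual quadratic form is $\sum\varphi_i^2$. Thus $g_2^\vee(\theta)=\Delta$, and the Gram determinant of $g_2$ on $T_2$ is $\pm\Delta\cdot(\omega_2')^2$. This gives
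$$
2\tau_2+v(\Delta)\ge d\alpha_2.
$$
The Gram matrix of $g_1$ on $\varpi^e\eta,\zeta_1,\ldots,\zeta_d$ has entries of valuation at least $\alpha_1$, and its determinant has valuation $2(\tau_1+\lambda')$. So the entries of its inverse have valuation at least $d\alpha_1-2(\tau_1+\lambda')$. Choose distinct $i,j,l$ with $c_i^2\ne c_j^2$. Then
$$
g_1^\vee\Big(\dd\log\frac\Delta{x_l^2},\ \dd\log\frac{x_i}{x_j}\Big)=\frac{2(c_i^2-c_j^2)}\Delta.
$$
Logarithmic differentials map $\Lambda$ to $\mathfrak o$, so we conclude that
$$
2(\tau_1+\lambda')-v(\Delta)\ge d\alpha_1.
$$
Adding the two inequalities, we get $\Phi(1)\ge0$.
\end{proof}

\begin{lemma}
\label{lemma:right}
One has $\Phi(\min\{r,n-2\})\ge0$.
\end{lemma}

\begin{proof}
We identify $T_1$ with $\{\zeta\in\KK^n\mid q(x,\zeta)=B(\zeta,y)=0\}/\KK x$, and similarly for $T_2$. Up to a constant, $\omega_i'$ is the volume form induced from $\KK^n$ by this presentation.

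Suppose that $r\le n-2$. The group $\mathrm O_{n-r}(\CC)$ acts irreducibly on the linear forms in $x_{r+1},\ldots,x_n$. So all non-zero such forms have the same valuation as $x_n=1$. The rotation $x_n\partial_{x_{n-1}}-x_{n-1}\partial_{x_n}$ lies in $\Lambda_1$, and $g_1$ takes on it the value $x_{n-1}^2+x_n^2$, which is a product of two such forms. Hence $\alpha_1\le0$. In the same way, $\alpha_2\le0$.

Let $N_i\subset T_i$ be the subspace represented by the vectors whose first $r$ coordinates vanish. It has dimension $n-r-1$, and the coordinates with indices $r+1,\ldots,n-1$ define a volume form on it. For $\zeta\in N_1\cap\Lambda_1$, these coordinates are $x_j\zeta(\log(x_j/x_1))\in\mathfrak o$, and similarly for $N_2\cap\Lambda_2$. Let $x'$ and $y'$ be the projections of $x$ and $y$ to $\KK^r$. Then
$$
T_1/N_1=\{\zeta\in\KK^r\mid B(\zeta,y')=0\}/\KK x',\qquad T_2/N_2=\{\xi\in\KK^r\mid B(x',\xi)=0\}/\KK y'.
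$$
The form $B$ is a perfect pairing of these spaces of dimension $r-2$, and its determinant with respect to the induced volume forms is a non-zero constant. So Lemma~\ref{lemma:bracket} gives $\tau\ge(r-2)\lambda'$. Since $\alpha\le0$, we get $\Phi(r)\ge0$.

Now suppose that $r\ge n-1$ and $\Phi(n-2)<0$. We seek a contradiction. Let $\pi\in T_1\otimes T_2$ be the adjugate of the pairing $B$ with respect to $\omega_1'$ and $\omega_2'$. By Lemma~\ref{lemma:bracket}, its coefficients in a basis of $\Lambda_1\otimes\Lambda_2$ have valuation at least
$$
(d-1)\lambda'-\tau=-\Phi(n-2)>0.
$$
Set $c_{ij}=\prod_{l\ne i,j}c_l$ and $L_{ij}=a_jx_j\partial_{x_i}-a_ix_i\partial_{x_j}$, and define $L_{ij}'$ likewise using $y$. Then, up to a non-zero constant,
$$
\pi=\sum_{i<j}c_{ij}L_{ij}\otimes L_{ij}'.
$$
Indeed, $\pi(\varphi,\psi)$ is the determinant of $B$ on $\ker\varphi\times\ker\psi$. If $C$ is invertible, Jacobi's formula for complementary minors expresses it as $\det C$ times the determinant of the pairing $C^{-1}$ between $(\varphi,q(x,\cdot))$ and $(\psi,q(y,\cdot))$. The Cauchy--Binet formula turns this into the sum above. The case $c_n=0$ follows by continuity.

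Let $\KK_1\subset\KK$ be the field of functions of $x$, and let $\varphi=\dd\log f$ with $f\in\KK_1^*$. Then $\xi=\pi(\varphi,\cdot)$ lies in $\varpi\Lambda_2$. This vector field is induced by an endomorphism $\Xi$ of the space of linear forms in $y$ with coefficients in $\KK_1$. The skew matrix $(c_{ij}\varphi(L_{ij}))$ has rank at most $2$, so $\Xi$ is an infinitesimal rotation in one plane. Its characteristic polynomial is $s^{n-2}(s^2+\Psi(\varphi,\varphi))$, where
$$
\Psi(\varphi,\psi)=\sum_{i<j}a_ia_jc_{ij}^2\,\varphi(L_{ij})\psi(L_{ij}).
$$
If $\Psi(\varphi,\varphi)\ne0$, then the image and the kernel of $\Xi$ both have dimension at least $2$. Only the multiples of $B(x,y)$ vanish in $\KK$. So we can choose a form $\ell$ in the image and a form $\ell_0$ in the kernel that are non-zero in $\KK$. Then
$$
\xi^2(\ell/\ell_0)=-\Psi(\varphi,\varphi)\,\ell/\ell_0,
$$
which gives $v(\Psi(\varphi,\varphi))>0$. Sums of logarithmic differentials are logarithmic, so
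\begin{equation}
\label{equation:Psi}
v\big(\Psi(\dd\log f,\dd\log f')\big)>0\quad\text{for all }f,f'\in\KK_1^*.
\end{equation}

Set $[ij]=a_i^2c_j^2-a_j^2c_i^2$, which vanishes exactly when $p_i=p_j$. In homogeneous coordinates, we have $\Psi(\dd\log x_i,\dd\log x_j)=-a_i^2a_j^2c_{ij}^2$ for $i\ne j$. Recall that at most one $c_l$ vanishes. If no $n-1$ of the points $p_i$ coincide, we can renumber the coordinates so that $p_1\ne p_2$, $p_3\ne p_4$ and $c_l\ne0$ for $l>4$. Then
$$
\Psi\Big(\dd\log\frac{x_1}{x_2},\ \dd\log\frac{x_3}{x_4}\Big)=-[12][34]\prod_{l>4}c_l^2\in\CC^*.
$$
Otherwise, we renumber them so that $p_1\ne p_2=\cdots=p_n$. Then $a_l=1$ and $c_l^2=c_2^2\ne0$ for $l\ge2$. The equation $q(x)=0$ gives $\Psi(\dd\log x_1,\dd\log x_1)=-a_1^2c_2^{2n-4}$, so that
$$
\Psi\Big(\dd\log\frac{x_1}{x_2},\ \dd\log\frac{x_1}{x_3}\Big)=[12]\,c_2^{2n-6}\in\CC^*.
$$
Both cases contradict \eqref{equation:Psi}.
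\end{proof}

These lemmas already give $\beta(\mathbf F)\ge0$. The next one will exclude equality.

\begin{lemma}
\label{lemma:strict}
One has $2v(\omega_1^\circ)\ge(n-k-2)v(g_1)$. If equality holds, then $v$ is trivial on $\CC(Q^\circ)$ and $v(g_1)=0$.
\end{lemma}

\begin{proof}
The inequality follows from the Gram determinant. Suppose that equality holds. Let $Z\subset Q^\circ$ be the centre of $v$, and let $s=(s_1,\ldots,s_{n-k-2})$ be stereographic coordinates on a chart of $Q^\circ$ that meets $Z$. Then $g_1=f^2g$, where $f\in\CC(Q^\circ)$ and $g=\sum\dd s_i^2$. Set $h=v(g)\ge0$, and consider the lattice
$$
\Sigma=\{\xi s\mid\xi\in\Lambda\}\subset\mathfrak o^{n-k-2}.
$$
The equality means that $\Sigma$ is self-dual for $\varpi^{-h}$ times the standard scalar product. Every derivation of the residue field $\CC(\mathbf F)$ is induced by an element of $\Lambda$. So the image $\overline\Sigma$ of $\Sigma$ in $\CC(\mathbf F)^{n-k-2}$ is the tangent space of $Z$ at its generic point, with scalars extended to $\CC(\mathbf F)$.

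If $h=0$, then $\Sigma=\mathfrak o^{n-k-2}$. Hence $Z=Q^\circ$ and $v(f)=0$, and we are done. Suppose that $h>0$. For $\xi,\zeta,\chi\in\Lambda$, the Koszul formula for the flat metric $g$ reads
\begin{multline*}
2(\xi\zeta s)\cdot(\chi s)=\xi g(\zeta,\chi)+\zeta g(\xi,\chi)-\chi g(\xi,\zeta)\\
+g([\xi,\zeta],\chi)-g([\xi,\chi],\zeta)-g([\zeta,\chi],\xi).
\end{multline*}
Each term on the right has valuation at least $h$, so $\xi\zeta s\in\Sigma$ by self-duality. Thus, $\overline\Sigma$ is stable under all derivations of $\CC(\mathbf F)$, which means that it is defined over $\CC$. So $Z$ is an affine subspace in our chart. It is isotropic because $h>0$. Therefore, $Z$ is a linear subspace of $\PP^{n-k-1}$ contained in $Q^\circ$. Being invariant under all sign changes, $Z$ contains a coordinate point. But $Q^\circ$ contains no coordinate points.
\end{proof}

We can now finish the proof of Theorem~\ref{theorem:polystable}. Suppose that $\beta(\mathbf F)\le0$. We have
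$$
\max\{k,1\}\le m<\kappa<m+1\le\min\{r,n-2\}.
$$
Since $\rho<1$, it follows from \eqref{equation:main} and Lemmas~\ref{lemma:left} and~\ref{lemma:right} that $\Phi$ vanishes identically and $\delta_1=\delta_2=0$. Then $e=0$, $\alpha=\lambda$ and $\tau=(n-4)\lambda$. As $v$ is invariant under the swap, we also have $v(g_1)=v(g_2)=\lambda$. Now \eqref{equation:omega} and Lemmas~\ref{lemma:bracket} and~\ref{lemma:strict} give
$$
(n-2)\lambda=\tau+2\lambda\ge v(\omega_1)+v(\omega_2)\ge\sum_{i=1}^kv(x_iy_i)+2v(\omega_1^\circ)\ge k\lambda+(n-k-2)\lambda.
$$
So equality holds in Lemma~\ref{lemma:strict}. Hence $\lambda=0$, and $v(x_i)=v(y_i)=0$ for $i>k$. For $i\le k$, we have $v(x_i)=v(y_i)\ge0$ by Lemma~\ref{lemma:bracket}. Thus, the centre of $\mathbf F$ meets the chart $x_n=y_n=1$, and
$$
A_X(\mathbf F)=v(\omega)=\tau+\lambda=0.
$$
This contradicts Lemma~\ref{lemma:canonical}, and Theorem~\ref{theorem:polystable} is proved.

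\section{K-moduli space}
\label{section:K-moduli}

Let $\mathcal M^{\mathrm{Kss}}$ be the stack of K-semistable Fano varieties of dimension $2n-5$ and anticanonical degree $4\binom{2n-4}{n-2}(n-3)^{2n-5}$. It has a projective good moduli space $\mathrm M^{\mathrm{Kps}}$, and the map $\mathcal M^{\mathrm{Kss}}\to\mathrm M^{\mathrm{Kps}}$ sends a variety to its unique K-polystable degeneration \cite{LXZ,Xu}.

By Proposition~\ref{proposition:GIT}, the closure of every orbit in $\UU$ contains a normal form. Being a complete intersection with canonical singularities is an open condition \cite{Elkik}, and so is K-semistability \cite{BLX}. Thus, Theorem~\ref{theorem:polystable} shows that every point of $\UU$ defines a K-semistable Fano variety. We obtain a morphism $\UU\to\mathcal M^{\mathrm{Kss}}$.

\begin{proposition}
\label{proposition:deform}
The morphism $\UU\to\mathcal M^{\mathrm{Kss}}$ is smooth.
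\end{proposition}

\begin{proof}
Let $R'\to R$ be a surjection of local Artinian $\CC$-algebras. Let $\mathcal X'$ be a flat deformation over $R'$ of a complete intersection $X$, whose restriction to $R$ is given by a triple \eqref{equation:triple}. We have to lift this triple. By Lemma~\ref{lemma:cohomology}, we have $H^2(X,\mathcal O_X)=0$, so $H_1$ and $H_2$ lift to $\mathcal X'$. By the same lemma, the modules $H^0(\mathcal X',\mathcal O(i,j))$ with $i,j\ge0$ are free and commute with base change. So the coordinates lift, and they embed $\mathcal X'$ in $\PP^{n-1}_{R'}\times\PP^{n-1}_{R'}$.

In each of the degrees $(2,0)$, $(0,2)$, $(1,1)$, the restriction of forms to $\mathcal X'$ is surjective, so its kernel is free of rank one and commutes with base change. Hence the three equations lift. They define a subscheme that contains $\mathcal X'$ and has the same closed fibre. Since $\mathcal X'$ is flat, the two subschemes coincide.
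\end{proof}

\begin{theorem}
\label{theorem:moduli}
The induced morphism $\psi\colon\mathbf T_n=\UU\sslash\Gamma\to\mathrm M^{\mathrm{Kps}}$ is an isomorphism onto a connected component $\mathbf M_n$, whose closed points are the normal forms. The preimage $\mathcal M_n$ of $\mathbf M_n$ in $\mathcal M^{\mathrm{Kss}}$ is the image of $\UU$.
\end{theorem}

\begin{proof}
The image $\mathbf M_n$ of $\psi$ is irreducible, and it is closed because $\mathbf T_n$ is projective. By Proposition~\ref{proposition:GIT} and Theorem~\ref{theorem:polystable}, its closed points are the normal forms. By Proposition~\ref{proposition:deform}, the image of $\UU$ is a smooth open substack of $\mathcal M^{\mathrm{Kss}}$. Being open, it contains every variety that degenerates to a normal form, so it is the whole preimage of $\mathbf M_n$. Therefore, $\mathbf M_n$ is also open. It is normal, since it is the good moduli space of a smooth stack. Finally, $\psi$ is injective by Lemma~\ref{lemma:aut}, so it is an isomorphism onto $\mathbf M_n$ by Zariski's main theorem.
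\end{proof}

\section{K-semistable limits}
\label{section:stack}

\begin{theorem}
\label{theorem:stack}
One has $\mathcal M_n\simeq[\UU/\Gamma]$. Moreover, a complete intersection $X$ is
\begin{enumerate}
\item K-semistable if and only if its triple lies in $\UU$;
\item K-polystable if and only if its triple is $\Gamma$-equivalent to a normal form;
\item K-stable if and only if it is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
The morphism $[\UU/\Gamma]\to\mathcal M_n$ is smooth and surjective. By Lemma~\ref{lemma:aut}, it is injective on isomorphism classes and bijective on stabilisers. So it is an isomorphism.

Since $\UU$ is dense in $\HH$ and $\mathcal M_n$ is closed in $\mathcal M^{\mathrm{Kss}}$, every K-semistable complete intersection lies in $\mathcal M_n$. Now (1) and (2) follow from Theorem~\ref{theorem:moduli} and Lemma~\ref{lemma:aut}.

To prove (3), we first decide when $X$ is smooth. If $A_1$ or $A_2$ is degenerate, then $X$ is singular. So let $A_1=A_2=\mathrm{Id}$, and note that $P(t)=\det(\mathrm{Id}-tC^TC)$. The singular points of $X$ are the pairs of non-zero isotropic vectors $(x,y)$ with $Cy\in\CC x$ and $C^Tx\in\CC y$. An eigenvalue of a symmetric matrix has an isotropic eigenvector exactly when it is multiple. Thus, if $X$ is singular, then $C^TC$ has a multiple eigenvalue. Conversely, such an eigenvalue gives isotropic eigenvectors $y$ of $C^TC$ and $x$ of $CC^T$, and then one of the pairs $(Cy,y)$, $(x,C^Tx)$, $(x,y)$ is a singular point.

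Suppose that $X$ is smooth. Then $I_0\ne0$ and $\deg P\ge n-1$, so its triple lies in $\UU$. The normal form in the closure of its orbit has $k=0$ and distinct $c_i^2$. The identity component of the stabiliser of this normal form acts by orthogonal matrices that commute with $C^2$, so it is trivial. An orbit of maximal dimension cannot lie in the boundary of another orbit. Hence $X$ is this normal form. It is K-polystable with finite automorphism group, so it is K-stable.

Conversely, a K-stable $X$ is a normal form with finite automorphism group. Then $k=0$, since otherwise $\CC^*$ acts on $X$. The $c_i^2$ are distinct, since otherwise $\mathrm{SO}_2(\CC)$ acts on $X$. So $X$ is smooth.
\end{proof}

The smooth divisors of degree $(1,1)$ in a product of two smooth quadrics are thus dense in $\mathcal M_n$, which is open and closed in $\mathcal M^{\mathrm{Kss}}$. So their K-semistable limits are exactly the points of $\mathcal M_n$, and Main Theorem follows from Theorems~\ref{theorem:moduli} and~\ref{theorem:stack}.

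\begin{remark}
The number $\kappa$ arises from the constants of Proposition~\ref{proposition:Wronskian}. For $n=4$, its formula gives $\kappa=\frac97$, and then $(n-\kappa,n-\kappa,2\kappa)$ is proportional to $(76,76,72)$. This is the degree of the CM line bundle computed in \cite[Section~6]{CFFK}.
\end{remark}

\end{document}
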